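\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\sE}{\mathsf{E}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Contraction of $\sE_\gamma$-Divergence via Level Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Asoodeh, Diaz, and Calmon that the contraction coefficient of a Markov kernel under $\sE_\gamma$-divergence is determined by pairs of point masses. The proof writes the probability of an output event as an integral of tail probabilities and cuts the range of integration into three intervals. The bounds on the first two intervals cancel, and the bound on the third is the desired inequality. The argument needs no Hahn--Jordan decomposition, no normalization, and no convexity or monotonicity property of the divergence. The same integral also gives the optimal non-linear contraction inequality of every kernel.
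\end{abstract}

\section{Introduction}

Consider a Markov kernel $\sK:\cD\to\cP(\cW)$ whose input is drawn from one of two distributions, $\mu$ or $\nu$. An observer who sees only the output has to tell $\mu\sK$ from $\nu\sK$, and we ask how much harder this is than telling $\mu$ from $\nu$. For $\gamma>0$, we measure distinguishability by the $\sE_\gamma$-divergence, or hockey-stick divergence,
\begin{equation}\label{eq:def}
  \sE_\gamma(\mu\|\nu)\coloneqq\sup_{B}\big[\mu(B)-\gamma\nu(B)\big]-(1-\gamma)^+,
\end{equation}
where $B$ ranges over measurable sets. The largest fraction of this divergence that can survive the kernel is the \emph{contraction coefficient}
\begin{equation}\label{eq:eta}
  \eta_\gamma(\sK)\coloneqq
  \sup_{\substack{\mu,\nu\in\cP(\cD):\\ \sE_\gamma(\mu\|\nu)\neq0}}
  \frac{\sE_\gamma(\mu\sK\|\nu\sK)}{\sE_\gamma(\mu\|\nu)}.
\end{equation}

At $\gamma=1$, \eqref{eq:def} is the total variation distance, and Dobrushin \cite{Dobrushin} proved that point masses suffice in \eqref{eq:eta}. The main theorem of Asoodeh, Diaz, and Calmon \cite[Theorem~2]{ADC}, restated below as Theorem~\ref{thm:main}, establishes this for every $\gamma$. They derive two consequences from it:
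\begin{itemize}
  \item a mechanism $\sK$ is $(\varepsilon,\delta)$-locally differentially private exactly when $\eta_{e^\varepsilon}(\sK)\leq\delta$;
  \item a Gaussian kernel with bounded input has an explicit contraction coefficient, which leads to privacy guarantees for noisy iterative algorithms.
\end{itemize}

The substance of the theorem is the upper bound on $\eta_\gamma(\sK)$. The earlier proofs that we have examined split $\mu-\gamma\nu$ into positive and negative parts, normalize the parts, and send them through the kernel. Our aim is to show that these steps can be dropped. It is enough to fix one output event $A$ and apply \eqref{eq:def} to the level sets of the function $x\mapsto\sK(A|x)$.

\subsection{Main Contributions}

\noindent\textbf{A direct proof of the two-point formula:}
We prove Theorem~\ref{thm:main} for all $\gamma>0$ and all kernels, with no assumption of discreteness or absolute continuity. The upper bound is the single computation \eqref{eq:key}. Besides the definitions, it uses only the formula $\mathbb{E}[Y]=\int_0^\infty\Pr(Y>t)\dd t$ for a non-negative random variable $Y$.

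\smallskip
\noindent\textbf{Non-linear contraction from the same integral:}
The shortest earlier argument known to us \cite{BBGG,NGH} proves a stronger, non-linear inequality. We recover that inequality in Proposition~\ref{prop:curve}, together with its optimality, so the simplification loses nothing for Markov kernels. In both cases our contribution is the proof and not the statement.

\subsection{Additional Related Work}

The proof in \cite{ADC} converts $\sE_\gamma$-divergence into the total variation norm of a signed measure. It then applies the triangle inequality twice to the normalized Hahn--Jordan parts and converts back. Hirche, Rouz\'e, and Stilck Fran\c{c}a \cite[Section~II]{HRS} carried this proof over to quantum channels, which we do not treat.

The closest earlier work is that of Balle, Barthe, Gaboardi, and Geumlek \cite[Theorem~1(2)]{BBGG}, which predates \cite{ADC}. Their result is phrased as privacy amplification and already implies the upper bound in Theorem~\ref{thm:main}. Nuradha, George, and Hirche \cite[Section~3]{NGH} give a concise quantum version of its central step. We compare our proof with this argument in Section~\ref{sec:compare}. The revised version of \cite{Shi} also includes a proof of the quantum formula; we have not examined that proof, and the comparison does not cover it.

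Two ingredients of our argument are borrowed. First, integrating a privacy inequality over tail events is a standard device in differential privacy; see, e.g., Lecuyer et al.\ \cite[Lemma~1]{Lecuyer}. Applied to $\sK(A|\cdot)$ uniformly over $t\in[0,1]$, it gives the data processing inequality $\eta_\gamma(\sK)\leq1$. Second, it is classical to study Dobrushin's coefficient through the oscillation of test functions; see, e.g., \cite[Section~3.4]{DMJ}. At $\gamma=1$ our proof reduces to that approach. The step we add is the cut at $\gamma\inf_x\sK(A|x)$, which yields the exact constant for $\gamma>1$. The matching lower bound and the reduction of $\gamma<1$ to $\gamma>1$ follow \cite{ADC}, except that we obtain the reciprocity identity by taking complements.

\subsection{Paper Organization}

Section~\ref{sec:main} states the theorem, explains the idea of the proof, compares it with the earlier argument, and gives the non-linear version. The appendices contain the complete proofs, which rely on none of the cited results.

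\subsection{Notation}

Throughout, $\cD$ and $\cW$ are non-empty measurable spaces, and singletons of $\cD$ are measurable. This includes the subsets of Euclidean spaces considered in \cite{ADC}. We write $\cP(\cD)$ for the probability measures on $\cD$. A Markov kernel $\sK:\cD\to\cP(\cW)$ assigns to each $x\in\cD$ a distribution $\sK(\cdot|x)$, with $x\mapsto\sK(A|x)$ measurable for every event $A$. Its output distribution is $\mu\sK(A)\coloneqq\int\sK(A|x)\,\mu(\mathrm{d}x)$. We set $(a)^+\coloneqq\max\{a,0\}$ and read an empty supremum in \eqref{eq:eta} as $0$. The choices $B=\emptyset$ and $B=\cD$ in \eqref{eq:def} show that $\sE_\gamma\geq0$.

\section{The Two-Point Formula for the Contraction Coefficient}\label{sec:main}

In this section we state the result of \cite{ADC} in full and describe the cancellation that proves it.

\begin{theorem}[{\cite[Theorem~2]{ADC}}]\label{thm:main}
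Every Markov kernel $\sK:\cD\to\cP(\cW)$ satisfies
\begin{align}
  \eta_\gamma(\sK)&=\sup_{x_1,x_2\in\cD}\sE_\gamma\big(\sK(\cdot|x_1)\,\|\,\sK(\cdot|x_2)\big)
  &&\text{for }\gamma\geq1,\label{eq:main}\\
  \eta_\gamma(\sK)&=\eta_{1/\gamma}(\sK)
  &&\text{for }0<\gamma<1.\label{eq:recip}
\end{align}
\end{theorem}

Appendix~\ref{app:main} contains the proof, whose idea is as follows. Call the right-hand side of \eqref{eq:main} $\delta$. For an output event $A$, the function $\sK(A|\cdot)$ takes values between its infimum $m$ and $\gamma m+\delta$. Hence $\mu\sK(A)-\gamma\nu\sK(A)$ is the integral over $0\leq t<\gamma m+\delta$ of $\mu(B_t)-\gamma\nu(B_t)$, where $B_t=\{x:\sK(A|x)>t\}$. We bound this integrand by a constant on each of three intervals:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\hline
Range of $t$ & Bound on the integrand & Reason & Area\\
\hline
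$[0,m)$ & $1-\gamma$ & $B_t=\cD$ & $-(\gamma-1)m$\\
$[m,\gamma m)$ & $1$ & $\mu(B_t)\leq1$ & $+(\gamma-1)m$\\
$[\gamma m,\gamma m+\delta)$ & $\sE_\gamma(\mu\|\nu)$ & definition \eqref{eq:def} & $\delta\,\sE_\gamma(\mu\|\nu)$\\
\hline
\end{tabular}
\end{center}
The first two areas cancel, and the third gives $\eta_\gamma(\sK)\leq\delta$.

\subsection{Comparison with the Decomposition Argument}\label{sec:compare}

To make the comparison concrete, we list the steps that lead from the argument of \cite{BBGG,NGH} to the bound $\eta_\gamma(\sK)\leq\delta$.
\begin{enumerate}
  \item Use the Hahn--Jordan decomposition, or densities, to write $\mu-\gamma\nu=\phi^+-\phi^-$. Compute the masses $s=\sE_\gamma(\mu\|\nu)$ and $s+\gamma-1$ of the two parts.
  \item Set aside the case $s=0$. Otherwise, normalize the parts to distributions $\mu',\nu'$ and derive
  \[
    \sE_\gamma(\mu\sK\|\nu\sK)=s\,\sE_\beta(\mu'\sK\|\nu'\sK),\qquad \beta=1+\frac{\gamma-1}{s}.
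  \]
  \item Use convexity of $\sE_\beta$-divergence to replace $\mu'$ and $\nu'$ by point masses.
  \item Check that $\beta\geq\gamma$, and return to $\gamma$ by monotonicity of the divergence in its parameter.
\end{enumerate}
The computation \eqref{eq:key} replaces all four steps. It constructs no auxiliary measure, keeps the parameter $\gamma$ fixed, and uses no property of the divergence beyond \eqref{eq:def}. Since it never divides, it covers the cases $\sE_\gamma(\mu\|\nu)=0$, $\delta=0$, and $m=0$ along with all others. It also covers $\gamma=1$, where \cite{ADC} invokes Dobrushin's theorem.

\begin{remark}
The proof also uses less information about the inputs. For a given event $A$, it evaluates $\mu$ and $\nu$ only on the nested sets $B_t$. Thus \eqref{eq:key} remains valid with $\sup_{t\geq0}[\mu(B_t)-\gamma\nu(B_t)]$ in place of $\sE_\gamma(\mu\|\nu)$.
\end{remark}

\subsection{The Non-Linear Contraction Curve}

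Stopping the decomposition argument after its third step gives a bound that is non-linear in the input divergence. Such bounds are described by the $F_\gamma$ curve \cite{ZADC,NGH}, defined for $s\in(0,1]$ by
\[
  F_\gamma(\sK,s)\coloneqq\sup\big\{\sE_\gamma(\mu\sK\|\nu\sK):\ \mu,\nu\in\cP(\cD),\ \sE_\gamma(\mu\|\nu)\leq s\big\}.
\]

\begin{proposition}\label{prop:curve}
Let $\gamma\geq1$, $s\in(0,1]$, and $\beta=1+(\gamma-1)/s$. Then every Markov kernel $\sK:\cD\to\cP(\cW)$ satisfies
\[
  F_\gamma(\sK,s)=s\,\eta_\beta(\sK).
\]
\end{proposition}

The upper bound on $F_\gamma$ is due to Balle et al.\ \cite[Theorem~1(2)]{BBGG}. Appendix~\ref{app:curve} derives it from the level-set integral and matches it with inputs supported on two points.

\begin{thebibliography}{9}
\small

\bibitem{Dobrushin}
R.~L. Dobrushin, ``Central limit theorem for nonstationary Markov chains.~I,'' \emph{Theory Probab. Appl.}, vol.~1, no.~1, pp.~65--80, 1956.

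\bibitem{ADC}
S.~Asoodeh, M.~Diaz, and F.~P. Calmon, ``Contraction of $E_\gamma$-divergence and its applications to privacy,'' arXiv:2012.11035, 2020.

\bibitem{BBGG}
B.~Balle, G.~Barthe, M.~Gaboardi, and J.~Geumlek, ``Privacy amplification by mixing and diffusion mechanisms,'' in \emph{Proc. NeurIPS}, 2019, arXiv:1905.12264.

\bibitem{NGH}
T.~Nuradha, I.~George, and C.~Hirche, ``Non-linear strong data-processing for quantum hockey-stick divergences,'' arXiv:2512.16778, 2025.

\bibitem{HRS}
C.~Hirche, C.~Rouz\'e, and D.~Stilck Fran\c{c}a, ``Quantum differential privacy: An information theory perspective,'' arXiv:2202.10717, 2022.

\bibitem{Shi}
X.~Shi, ``Quantum probabilistic local differential privacy: Exact profiles, contraction, and private inference,'' arXiv:2607.06307, 2026.

\bibitem{Lecuyer}
M.~Lecuyer, V.~Atlidakis, R.~Geambasu, D.~Hsu, and S.~Jana, ``Certified robustness to adversarial examples with differential privacy,'' arXiv:1802.03471, 2018.

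\bibitem{DMJ}
P.~Del Moral and A.~Jasra, ``New trends in the stability of Sinkhorn semigroups,'' arXiv:2601.12633, 2026.

\bibitem{ZADC}
B.~Zamanlooy, S.~Asoodeh, M.~Diaz, and F.~P. Calmon, ``$E_\gamma$-mixing time,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2024.

\end{thebibliography}

\appendices

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Let $\gamma\geq1$, and let $\delta\geq0$ be the right-hand side of \eqref{eq:main}. Fix $\mu,\nu\in\cP(\cD)$ and an event $A\subset\cW$, and set
\[
  m\coloneqq\inf_{x\in\cD}\sK(A|x),\qquad B_t\coloneqq\{x\in\cD:\sK(A|x)>t\}.
\]
By \eqref{eq:def}, $\sK(A|x)\leq\gamma\sK(A|x')+\delta$ for all $x,x'$, so $m\leq\sK(A|x)\leq\gamma m+\delta$ for all $x$. Thus $B_t=\cD$ for $t<m$ and $B_t=\emptyset$ for $t\geq\gamma m+\delta$. Writing the expectations of $\sK(A|\cdot)$ under $\mu$ and $\nu$ as integrals of tail probabilities, we obtain
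\begin{equation}\label{eq:key}
\begin{aligned}
  \mu\sK(A)-\gamma\nu\sK(A)
  &=\int_0^{\gamma m+\delta}\big[\mu(B_t)-\gamma\nu(B_t)\big]\dd t\\
  &\leq\int_0^{m}(1-\gamma)\dd t+\int_m^{\gamma m}1\dd t
     +\int_{\gamma m}^{\gamma m+\delta}\sE_\gamma(\mu\|\nu)\dd t\\
  &=\delta\,\sE_\gamma(\mu\|\nu).
\end{aligned}
\end{equation}
Taking the supremum over $A$ gives $\eta_\gamma(\sK)\leq\delta$.

Conversely, if $\mu$ and $\nu$ are the point masses at $x_1\neq x_2$, then $\sE_\gamma(\mu\|\nu)=1$ and the ratio in \eqref{eq:eta} equals $\sE_\gamma(\sK(\cdot|x_1)\|\sK(\cdot|x_2))$. Pairs with $x_1=x_2$ contribute $0$ to $\delta$. Hence $\eta_\gamma(\sK)\geq\delta$, which proves \eqref{eq:main}.

Finally, let $0<\gamma<1$. For any two distributions $\mu,\nu$ on a common space and any event $B$,
\[
  \mu(B)-\gamma\nu(B)-(1-\gamma)=\gamma\big[\nu(B^c)-\gamma^{-1}\mu(B^c)\big],
\]
so $\sE_\gamma(\mu\|\nu)=\gamma\,\sE_{1/\gamma}(\nu\|\mu)$. Applying this identity to the numerator and the denominator in \eqref{eq:eta} proves \eqref{eq:recip}.\hfill$\square$

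\section{Proof of Proposition~\ref{prop:curve}}\label{app:curve}

Suppose that $\sE_\gamma(\mu\|\nu)\leq s$, and take $A$, $m$, and $B_t$ as in Appendix~\ref{app:main}. Since $\beta\geq1$, formula \eqref{eq:main} with parameter $\beta$ gives $\sK(A|x)\leq\beta m+\eta_\beta(\sK)$ for all $x$. The integrand $\mu(B_t)-\gamma\nu(B_t)$ equals $1-\gamma$ for $t<m$ and never exceeds $s$. Therefore
\[
  \mu\sK(A)-\gamma\nu\sK(A)
  \leq\int_0^m(1-\gamma)\dd t+\int_m^{\beta m+\eta_\beta(\sK)}s\dd t
  =s\,\eta_\beta(\sK),
\]
where the equality uses $s(\beta-1)=\gamma-1$. Thus $F_\gamma(\sK,s)\leq s\,\eta_\beta(\sK)$.

For the reverse inequality, let $\pi_1$ and $\pi_2$ be the point masses at $x_1,x_2\in\cD$, and take $\mu=s\pi_1+(1-s)\pi_2$ and $\nu=\pi_2$. Then $\mu-\gamma\nu=s(\pi_1-\beta\pi_2)$, so \eqref{eq:def} gives
\[
  \sE_\gamma(\mu\|\nu)\leq s
  \qquad\text{and}\qquad
  \sE_\gamma(\mu\sK\|\nu\sK)=s\,\sE_\beta\big(\sK(\cdot|x_1)\,\|\,\sK(\cdot|x_2)\big).
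\]
Taking the supremum over $x_1,x_2$ and using \eqref{eq:main} yields $F_\gamma(\sK,s)\geq s\,\eta_\beta(\sK)$.\hfill$\square$

\end{document}
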